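\documentclass[12pt,twoside]{article}
\usepackage{a4wide}
\usepackage{amssymb,bm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textsc{Proof}.}{\hfill$\boxtimes$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSM}{\mathcal{S}^\times}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A note on the multiplicative Jarn\'ik theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
Beresnevich and Velani determined the $s$-dimensional Hausdorff measure, $1<s<2$, of the set $\cSM_2(\psi;\bm\theta)$ of inhomogeneously multiplicatively approximable points in the plane. We give a short, self-contained proof of their theorem. For convergence, one explicit sequence of discs replaces the dyadic decompositions. For divergence, we count the gaps of a compact set of positive Lebesgue measure, using only the theorems of Dirichlet and Baire. The inhomogeneous theorems of Khintchine and Jarn\'ik are not assumed, and their divergence parts come out as by-products. No Cantor construction or mass distribution is needed. The higher dimensional statement is also obtained.}
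\end{abstract}

\section{Multiplicative approximation in the plane}

By an {\em approximating function} we mean a positive, non-increasing function $\psi$ on $\N$. Write $\|x\|$ for the distance from $x\in\R$ to $\Z$ and put $\I:=[0,1]$. For $\theta\in\R$, the basic object of the one-dimensional theory is the set
$$
\cS_1(\psi;\theta):=\{x\in\R:\ \|qx-\theta\|<\psi(q)\ \text{ for infinitely many } q\in\N\}\,.
$$
Its $t$-dimensional Hausdorff measure $\cH^t$ is governed by a single series. For $0<t\le1$,
\begin{equation}\label{KJ}
\cH^{t}\big(\cS_1(\psi;\theta)\cap\I\big)=
\left\{\begin{array}{cl}
0 & \text{if }\ \sum_{q=1}^\infty q^{1-t}\psi^{t}(q)<\infty\,,\\[2ex]
\cH^t(\I) & \text{if }\ \sum_{q=1}^\infty q^{1-t}\psi^{t}(q)=\infty\,.
\end{array}\right.
\end{equation}
When $\theta=0$ this goes back to Khintchine \cite{Kh24} for $t=1$ and to Jarn\'ik \cite{J31} for $t<1$. The corresponding results for arbitrary $\theta$ are due to Sz\"usz \cite{Sz} and Bugeaud \cite{Bu}; see also \cite[\S12.1]{BDV}.

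For $\bm\theta=(\theta_1,\dots,\theta_n)\in\R^n$, the multiplicative counterpart of $\cS_1(\psi;\theta)$ is the set $\cSM_n(\psi;\bm\theta)$ of those $\mathbf x=(x_1,\dots,x_n)\in\R^n$ for which
\begin{equation}\label{mult}
\|qx_1-\theta_1\|\cdots\|qx_n-\theta_n\|<\psi(q)
\end{equation}
has infinitely many solutions $q\in\N$. Its Lebesgue measure was found by Gallagher \cite{Ga} when $\bm\theta=\bm0$ and by Chow and Technau \cite{CT} in general. The recent papers \cite{HR,TZ} treat non-monotonic $\psi$. Our subject is the Hausdorff measure statement of Beresnevich and Velani \cite[Theorem~1]{BV15}, which solves the planar case of the first of the three problems in their paper.

\begin{theorem}[Beresnevich--Velani]\label{t1}
For every $s\in(1,2)$, every $\bm\theta\in\R^2$ and every approximating function $\psi$,
$$
\cH^{s}\big(\cSM_2(\psi;\bm\theta)\cap\I^2\big)=
\left\{\begin{array}{cl}
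0 & \text{if }\ \sum_{q=1}^\infty q^{2-s}\psi^{s-1}(q)<\infty\,,\\[2ex]
\cH^s(\I^2)=\infty & \text{if }\ \sum_{q=1}^\infty q^{2-s}\psi^{s-1}(q)=\infty\,.
\end{array}\right.
$$
\end{theorem}

In \cite{BV15} the convergence case is proved by grouping the denominators dyadically, covering each hyperbolic region by a dyadic family of rectangles and then cutting the rectangles into squares. Hussain and Simmons \cite{HS18} removed the first of these steps and extended the theorem to all dimensions and to more general Hausdorff measures.

The depth of the theorem lies in the divergence case. Both papers deduce it from two quoted results, namely the divergence part of \eqref{KJ} and the slicing lemma of \cite{BVsl}. The usual routes to the former are the theory of regular or ubiquitous systems \cite{Bu,BDV}, and Sz\"usz's theorem followed by the Mass Transference Principle \cite{BV06}. These rest on the recursive construction of a Cantor set and on estimates for a measure supported on it. Such a construction also underlies the streamlined proof of mass transference in \cite{HS19}. This suggests the following task.

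\medskip

\textbf{Problem:} \textit{Prove Theorem~\ref{t1} directly, without \eqref{KJ} or the machinery behind it.}

\medskip

\noindent Our solution looks at what a cover leaves uncovered. If $\cS_1(\psi;\theta)\cap\I$ is covered by open intervals of total length less than one, then by Baire's theorem some portion of the remainder, of positive measure, is {\em uniformly} non-approximable. Dirichlet's theorem forces this portion to have at least a constant times $Q^2$ gaps of length at least $\psi(Q)/Q$. The cover has to fill these gaps, and the cost of doing so is the series in \eqref{KJ}.

\medskip

\noindent{\em Remark 1.1.} Several ingredients are borrowed. Covering one denominator at a time is as in \cite{HS18}, and the reduction of the divergence case to horizontal lines is from \cite{BV15}. We select the line by the usual averaging argument, which goes back to Marstrand \cite{Ma}. Discarding small denominators in Dirichlet's theorem is the standard way of showing that the rationals are regular or ubiquitous \cite{BS,BDV}. The congruence that produces an inhomogeneous approximation from a homogeneous one is Chebyshev's classical device; see \cite{KhCF}. Arguing from a hypothetical cover is in the spirit of Jarn\'ik's original papers \cite{J29,J31}. Sums of powers of gap lengths are also a familiar tool, both for null sets \cite{BT} and for sets of positive measure \cite{BM}. What we believe to be new is the gap count of Lemma~\ref{gaps}, its combination with Baire's theorem in Lemma~\ref{line}, and the use of the coverings in Lemmas~\ref{discs} and~\ref{cubes}.

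\subsection{Proof of Theorem~\ref{t1}}

The Lebesgue measure of $X\subset\R$ is written $|X|$, and $[x]$ and $\{x\}$ are the integer and fractional parts of $x$. We write $a\ll b$ if $a\le Cb$ for a constant $C$ depending only on $s$ and the dimension. Recall that $\cH^s(X)=\lim_{\delta\to0}\cH^s_\delta(X)$, where $\cH^s_\delta(X)$ is the infimum of $\sum_i(\diam X_i)^s$ over all countable covers of $X$ by sets $X_i$ of diameter at most $\delta$. Since only $\bm\theta$ modulo $\Z^2$ matters, we take $\bm\theta\in\I^2$.

\subsubsection{A covering of the hyperbolic region}

\begin{lemma}\label{discs}
Let $0<\ve\le1$. The region $H(\ve):=\{(u,v)\in[-\frac12,\frac12]^2:|uv|<\ve\}$ is covered by the discs with
$$
\text{centres }\ (\pm\sqrt{k\ve},0),\ (0,\pm\sqrt{k\ve})\qquad\text{and radius }\ 2\sqrt{\ve/k}\,,
$$
where $k$ runs over the integers with $1\le k\le 2/\ve$.
\end{lemma}

\begin{proof}
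By symmetry it is enough to treat $(u,v)\in H(\ve)$ with $0\le v\le u$. Put $k:=[u^2/\ve]+1\le2/\ve$. Then $0<k\ve-u^2\le\ve$ and $v^2\le uv<\ve$, so that
$$
0<\sqrt{k\ve}-u\le\frac{\ve}{\sqrt{k\ve}}=\sqrt{\ve/k}
\qquad\text{and}\qquad
kv^2\le\frac{(uv)^2}{\ve}+v^2<2\ve\,.
$$
Hence $(u,v)$ is within $\sqrt{3\ve/k}$ of $(\sqrt{k\ve},0)$.
\end{proof}

\subsubsection{Proof: the convergence case}\label{conv}

Suppose that the series converges. Then for all large $N$ we have $\psi(q)\le1$ whenever $q\ge N$. If $\mathbf x\in\I^2$ satisfies \eqref{mult}, then
$$
\mathbf x\in q^{-1}\big(\mathbf p+\bm\theta+H(\psi(q))\big)\qquad\text{for some }\ \mathbf p\in\{-1,0,\dots,q\}^2\,.
$$
Cover each of these sets with $q\ge N$ by means of Lemma~\ref{discs}. Since $s<2$, we have $\sum_{k\le X}k^{-s/2}\ll X^{1-s/2}$, and therefore
$$
\cH^s_{4/N}\big(\cSM_2(\psi;\bm\theta)\cap\I^2\big)
\ \ll\ \sum_{q\ge N}q^{2-s}\sum_{k\le2/\psi(q)}\Big(\frac{\psi(q)}{k}\Big)^{s/2}
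\ \ll\ \sum_{q\ge N}q^{2-s}\psi^{s-1}(q)\,.
$$
The right hand side tends to zero as $N\to\infty$, which proves the convergence case.

\subsubsection{Gaps and covers on the line}

A {\em gap} of a compact set $F\subset\R$ is a bounded component of $\R\setminus F$. In this section we fix $\theta\in\R$, $t\in(0,1]$ and an approximating function $\psi$ such that
\begin{equation}\label{div}
\sum_{q=1}^\infty q^{1-t}\psi^t(q)=\infty\,.
\end{equation}

\begin{lemma}\label{gaps}
Let $F\subset\I$ be compact with $|F|>0$, and suppose that for some $N\in\N$
\begin{equation}\label{avoid}
\|qx-\theta\|\ge\psi(q)\qquad\text{for all }\ x\in F\ \text{ and }\ q\ge N\,.
\end{equation}
Then $\sum_G|G|^t=\infty$, where $G$ runs over the gaps of $F$.
\end{lemma}

\begin{proof}
Put $\kappa:=|F|$. For an integer $Q\ge2N$, let $M(Q)$ be the number of gaps of length at least $\psi(Q)/Q$. We bound $M(Q)$ from below.

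For each $b\in\N$ the set $\{x\in\I:\|bx\|\le2/Q\}$ has measure at most $4/Q$. Removing these sets from $F$ for all $b\le\kappa Q/8$ leaves a set $F_Q$ with $|F_Q|\ge\kappa/2$. Let $x\in F_Q$. Dirichlet's theorem gives coprime integers $a,b$ with $1\le b\le Q/2$ and $|bx-a|\le2/Q$, and necessarily $b>\kappa Q/8$. As $a$ is invertible modulo $b$, there are integers $p,q$ with
$$
qa-pb=[b\theta]\qquad\text{and}\qquad Q-b<q\le Q\,.
$$
In particular $q>Q/2\ge N$, and the point $z:=(p+\theta)/q$ satisfies
$$
|x-z|\ =\ \frac{|q(bx-a)-\{b\theta\}|}{bq}\ \le\ \frac{3}{bq}\ \le\ \frac{48}{\kappa Q^2}\ =:\ \rho\,.
$$
By \eqref{avoid}, the distance from $z$ to $F$ is at least $\psi(q)/q\ge\psi(Q)/Q>0$. So $z$ lies in one of the $M(Q)$ long gaps or in one of the two unbounded components of $\R\setminus F$. Since $x\in F$, this component has an endpoint in the closed interval between $x$ and $z$. Thus every point of $F_Q$ is within $\rho$ of one of at most $2M(Q)+2$ endpoints, and
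$$
\kappa/2\ \le\ 2\rho\,\big(2M(Q)+2\big)\,.
$$
It follows that $M(Q)\ge cQ^2$ for all large $Q$, where $c:=\kappa^2/400$.

Now list the gaps as $G_1,G_2,\dots$ in order of non-increasing length. For all large $Q$, say $Q\ge Q_0$, there are at least $cQ$ integers $k$ with $c(Q-1)^2<k\le cQ^2$, and each of them has $|G_k|\ge\psi(Q)/Q$. Therefore
$$
\sum_k|G_k|^t\ \ge\ c\sum_{Q\ge Q_0}Q\,\Big(\frac{\psi(Q)}{Q}\Big)^{t}\,,
$$
which is infinite by \eqref{div}.
\end{proof}

\begin{lemma}\label{line}
If countably many open intervals $A_i$ cover $\cS_1(\psi;\theta)\cap\I$ and $\sum_i|A_i|<1$, then $\sum_i|A_i|^t=\infty$.
\end{lemma}

\begin{proof}
The compact set $E:=\I\setminus\bigcup_iA_i$ has positive measure. Let $K$ be obtained from $E$ by deleting every open interval with rational endpoints that meets $E$ in a null set. Then $K$ is compact, $|E\setminus K|=0$, and every neighbourhood of a point of $K$ meets $K$ in a set of positive measure.

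No point of $K$ lies in $\cS_1(\psi;\theta)$, so $K$ is the union of the closed sets
$$
K_N:=\{x\in K:\ \|qx-\theta\|\ge\psi(q)\ \text{ for all } q\ge N\}\qquad(N\in\N)\,.
$$
By Baire's theorem, some $K_N$ has non-empty interior relative to $K$. Hence there is a closed interval $J$ of positive length, centred at a point of $K$, such that $F:=K\cap J\subset K_N$. We have $|F|>0$, so Lemma~\ref{gaps} applies to $F$.

Let $G$ be a gap of $F$. It lies in $\I\cap J$, and so it misses $K$ and is covered by the $A_i$ up to a null set. The endpoints of $G$ belong to $E$, so any $A_i$ that meets $G$ is contained in $G$. Since $t\le1$, we obtain
$$
|G|^t\ \le\ \Big(\sum_{A_i\subset G}|A_i|\Big)^{t}\ \le\ \sum_{A_i\subset G}|A_i|^t\,.
$$
The gaps are disjoint, and so $\sum_i|A_i|^t\ge\sum_G|G|^t=\infty$.
\end{proof}

\subsubsection{Proof: the divergence case}\label{dive}

The hypothesis is now \eqref{div} with $t:=s-1$. Suppose that $\cSM_2(\psi;\bm\theta)\cap\I^2$ has finite $\cH^s$-measure. Then there is a constant $C$ such that, for every $\delta>0$, this set is covered by open squares $A_i\times B_i$ with sides $d_i\le\delta$ and $\sum_id_i^s\le C$. Fix such a cover with $C\delta^{2-s}<1$. Then
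$$
\int_0^1\sum_{i\,:\,y\in B_i}|A_i|\ dy\ \le\ \sum_id_i^2\ <\ 1
\qquad\text{and}\qquad
\int_0^1\sum_{i\,:\,y\in B_i}|A_i|^t\ dy\ \le\ \sum_id_i^s\ <\ \infty\,.
$$
The first integrand is less than one on a set of positive measure, and the second is finite almost everywhere. Choose $y\in\I$ with both properties. Since $\|qy-\theta_2\|\le1$ for all $q$, we have $\cS_1(\psi;\theta_1)\times\{y\}\subset\cSM_2(\psi;\bm\theta)$. Hence the intervals $A_i$ with $y\in B_i$ cover $\cS_1(\psi;\theta_1)\cap\I$. This contradicts Lemma~\ref{line}, and Theorem~\ref{t1} is proved.\hfill$\boxtimes$

\bigskip

\noindent{\em Remark 1.2.} The divergence part of \eqref{KJ}, which we did not use, is immediate from Lemma~\ref{line}. For $t=1$ the lemma says that $\cS_1(\psi;\theta)\cap\I$ has no cover by open intervals of total length less than one, and this is the theorem of Khintchine and Sz\"usz. For $t<1$, a set of finite $\cH^t$-measure has covers by open intervals with $\sum_i|A_i|^t$ finite and $\sum_i|A_i|$ arbitrarily small. So the lemma also gives the theorem of Jarn\'ik and Bugeaud for $\cH^t$.

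\medskip

\noindent{\em Remark 1.3.} Monotonicity plays no part in \S\ref{conv}, and the divergence case needs only that $\psi(q)/q$ is non-increasing. At $s=2$ the inner sum in \S\ref{conv} becomes a harmonic sum, which accounts for the extra logarithm in Gallagher's theorem.

\section{Multiplicative approximation in higher dimensions}

The analogue of Theorem~\ref{t1} for $n>2$ was left open in \cite[Remark~1.2]{BV15} and established in \cite{HS18}. To recover it we need only a substitute for Lemma~\ref{discs}.

\begin{theorem}[Hussain--Simmons]\label{t2}
Let $n\ge2$, $s\in(n-1,n)$ and $\bm\theta\in\R^n$, and let $\psi$ be an approximating function. Then $\cH^s(\cSM_n(\psi;\bm\theta)\cap\I^n)$ is zero or infinite according as $\sum_{q=1}^\infty q^{n-s}\psi^{s+1-n}(q)$ converges or diverges.
\end{theorem}

\subsection{Proof of Theorem~\ref{t2}}

Take $\bm\theta\in\I^n$ and put $t:=s+1-n\in(0,1)$, so that the series is the one in \eqref{div}. The divergence case is proved as in \S\ref{dive}, with the $B_i$ now cubes in $\R^{n-1}$, with $y\in\I^{n-1}$, and with $n$ in place of the exponent $2$. For the convergence case we use the following covering.

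\begin{lemma}\label{cubes}
For any $\ve>0$, the set of $\mathbf u\in[-\frac12,\frac12]^n$ with $0<|u_1\cdots u_n|<\ve$ is covered by cubes with sides $\ell_j\le1$ such that $\sum_j\ell_j^s\ll\ve^t$.
\end{lemma}

\begin{proof}
By symmetry we need only cover the points with $0<u_n\le u_i$ for all $i$. To each of them attach the half-open dyadic cube $D\subset\I^{n-1}$ that contains $(u_1,\dots,u_{n-1})$ and has side $\ell(D)\in[u_n,2u_n)$. Any $\mathbf w\in D$ has $w_i\le3u_i$ for $i<n$, and so $\ell(D)\,w_1\cdots w_{n-1}\le3^n\ve$. Keep only those attached cubes $D$ that are maximal under inclusion. They are disjoint, the cubes $D\times[0,\ell(D)]$ cover the points in question, and
$$
\sum_D\ell(D)^s\ =\ \sum_D\int_D\ell(D)^t\,d\mathbf w\ \le\ \int_{\I^{n-1}}\Big(\frac{3^n\ve}{w_1\cdots w_{n-1}}\Big)^{t}d\mathbf w\ =\ \frac{(3^n\ve)^t}{(1-t)^{n-1}}\,,
$$
as required.
\end{proof}

The points $\mathbf x$ for which the product in \eqref{mult} vanishes for some $q$ lie on countably many hyperplanes. They form an $\cH^s$-null set because $s>n-1$. Cover the rest of $\cSM_n(\psi;\bm\theta)\cap\I^n$ as in \S\ref{conv}, using Lemma~\ref{cubes} with $\ve=\psi(q)$ for each $q\ge N$ and each $\mathbf p\in\{-1,0,\dots,q\}^n$. The resulting cubes have diameter at most $\sqrt n/N$, and the sum of the $s$-th powers of their diameters is $\ll\sum_{q\ge N}q^{n-s}\psi^t(q)$. Letting $N\to\infty$ completes the proof.\hfill$\boxtimes$

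\end{document}
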